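\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SI}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbf{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Deciding Unitary and Finitary Unification\\in Finite Lattice-Based Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that takes a finite algebra with a majority term, for instance a finite lattice with arbitrary further operations, and decides whether the variety it generates has unitary unification type, finitary type, or neither. We show that the first two types force congruence $3$-permutability, and that all remaining obstructions can be found among finite configurations of computable size.
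\end{abstract}

\section{Introduction}

A \emph{majority term} of an algebra is a term $m$ satisfying $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. Every \emph{lattice-based} algebra, that is, every lattice with further operations, has the majority term $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. Examples are De Morgan, Kleene, Heyting and modal algebras, and residuated lattices. Thus finite algebras with a majority term cover the tabular logics in all these families.

A unifier of a finite system of equations is a substitution turning the equations into identities of a given variety. The basic question about unification in the variety is whether the unifiers of each system are the instances of finitely many of them. If so, the type of the variety is \emph{unitary} (one unifier always suffices) or \emph{finitary}. We prove that, for the variety generated by a finite algebra with a majority term, both properties are decidable from the tables of the algebra (Theorem~\ref{th:main}). No further assumption is made on the operations or on the congruences.

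Earlier work treats particular varieties and families. Discriminator varieties are unitary \cite{B92}. Ghilardi \cite{G97} reformulated unification in terms of projective algebras and proved that bounded distributive lattices are nullary. Bova and Cabrer \cite{BC14} classified the unification problems over distributive lattices, Kleene algebras and De Morgan algebras, and Cabrer \cite{C16} treated pseudocomplemented distributive lattices. The closest general results concern locally tabular intermediate and transitive modal logics. After criteria by Ghilardi \cite{G04}, a necessary and sufficient condition for unitary or finitary type was found by Dzik, Kost and Wojtylak \cite{DKW22,DKW}. That condition quantifies over all numbers of variables, and so is not by itself a decision procedure. Their examples also show that finitary and nullary tabular logics are interleaved in an irregular way.

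Our characterization has two parts. The first is that unitary and finitary varieties in our setting are congruence $3$-permutable (Theorem~\ref{th:perm}). This gives a common reason for the nullarity of the three varieties in \cite{BC14}. The second is a finite test, which examines what happens when a bounded set of terms fails to distinguish several evaluations of the variables.

Some of the ideas are borrowed. The passage to ultraproducts is modelled on the connection between coherent rings and products or ultraproducts of flat modules \cite{C60,SE71}. Hypergraphs of large girth are used as in the sparse incomparability method for constraint satisfaction \cite{FV98}. The role of products of projective algebras in unitary unification is due to Ghilardi and Sacchetti \cite{GS04}. When a variety is neither unitary nor finitary, we do not in general determine whether it is infinitary or nullary.

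Section~\ref{sect:prel} fixes the tools. Section~\ref{sect:lift} translates finiteness of unification into a lifting property of ultraproducts. Section~\ref{sect:class} contains the permutability theorem, the finite test, and the algorithm. For unexplained notions of universal algebra, model theory and unification, see \cite{BS81}, \cite{CK90} and \cite{BS01}.

\section{Preliminaries}\label{sect:prel}

Throughout, $M$ is a nontrivial finite algebra of finite signature with a majority term $m$, $\V$ is the variety it generates, and $\F(k)$ is the free algebra of $\V$ on $k$ generators. Algebras are nonempty and belong to $\V$. Maps are composed from right to left. The \emph{fibres} of $E\subseteq D\times T$ are the sets $E(d)=\{s\mid (d,s)\in E\}$. A subalgebra $E\leq D\times T$ is an \emph{extension} of $D$ if no fibre is empty. A homomorphism $w$ \emph{factors through} a homomorphism $u$ with the same domain if $\ker u\subseteq\ker w$.

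An \emph{$r$-graph} is an $r$-uniform hypergraph with an enumeration of each edge. A \emph{cycle} is a closed alternating sequence of distinct vertices and at least two distinct edges, and a \emph{forest} is an $r$-graph without cycles. By Erd\H{o}s and Hajnal \cite{EH66}:
\begin{itemize}
\item[(EH)] for all $r\geq2$ and $n$, there is a finite $r$-graph without cycles of length at most $n$ in which every $n$-colouring of the vertices has a monochromatic edge.
\end{itemize}

\subsection{Majority Algebras}

A set $K\subseteq A$ is \emph{convex} if $m(a,b,c)\in K$ whenever two of the arguments are in $K$. Singletons are convex, and convexity is preserved by intersections, homomorphic preimages and surjective homomorphic images. In particular, the fibres of a subdirect $E\leq D\times T$ are convex. Convex sets have the \emph{Helly property}: finitely many of them that meet pairwise have a common element. Indeed, if $a_i$ lies in all sets but the $i$th, then $m(a_1,a_2,a_3)$ lies in all. Hence, as in \cite{BP75}:
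\begin{itemize}
\item[(BP)] for homomorphisms $u_1,\dots,u_n$ on $A$, we have $(a_1,\dots,a_n)\in(u_1,\dots,u_n)(A)$ iff $(a_i,a_j)\in(u_i,u_j)(A)$ for all $i,j$.
\end{itemize}

The variety $\V$ is congruence distributive, and its subdirectly irreducible members lie in $\mathrm{HS}(M)$ \cite{J67}. Let $\SI$ be a finite set of representatives for them, and let $\mu_S$ be the least nonzero congruence of $S\in\SI$.

A \emph{cell} of $A$ is a surjective homomorphism $w\colon A\to S_w$ with $S_w\in\SI$; its \emph{size} is $|S_w|$. The \emph{faces} of $w$ are the cells $\alpha w$, where $\alpha$ is a cell of $S_w$. Those with $\alpha$ an automorphism are the \emph{twists} of $w$. For a homomorphism $q$ into $S\in\SI$, let $\overline q$ be the induced homomorphism into $S/\mu_S$. Thus $\overline w$ is determined by the faces of $w$ of smaller size. By distributivity:
\begin{itemize}
\item[(CD)] a cell that factors through $(u_1,\dots,u_n)$ factors through some $u_i$.
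\end{itemize}
Relative to a surjection $C\to C_0$, a cell of $C$ is \emph{old} if it factors through the surjection, and \emph{new} otherwise. Let $f$ be the largest number of cells of an algebra in $\mathrm{HS}(M)$.

\begin{lemma}\label{lem:close}
Let $K,K'$ be nonempty convex subsets of a finite algebra $A$. There are $t\in K$ and $t'\in K'$ such that $u(t)=u(t')$ for every homomorphism $u$ on $A$ with $u(K)\cap u(K')\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the set of kernels of such homomorphisms, and let $K^\theta$ be the union of the $\theta$-classes meeting $K$. The convex sets $K^\theta,K'^\theta$ ($\theta\in\Theta$) meet pairwise, since $K^\theta\cap K'\neq\emptyset$. Let $s$ be a common element. Then $K$ and the classes $s/\theta$ meet pairwise, so they have a common element $t$. Choose $t'$ in the same way.
\end{proof}

Let $E\leq D\times T$ be finite and subdirect. The join of the two projection kernels determines surjections $D\to T/\lambda\leftarrow T$. We call $T/\lambda$ the \emph{base} of $E$. It is determined by the cells of $T$ which, on $E$, factor through the projection to $D$. Recall that $\V$ is \emph{$3$-permutable} if $\alpha\vee\beta=\alpha\circ\beta\circ\alpha$ for all congruences $\alpha,\beta$ of its members. It suffices to check this in $\F(4)$.

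\begin{lemma}\label{lem:centre}
Let $\V$ be $3$-permutable, and let $\lambda$ be a congruence of a finite algebra $T$. Every $\lambda$-class $K$ has an element that belongs to all fibres $E(d)\subseteq K$ of all finite subdirect $E\leq D\times T$ with base $T/\lambda$.
\end{lemma}
\begin{proof}
By the Helly property it is enough to consider two fibres $E_1(d_1)$ and $E_2(d_2)$. Let $E=\{((c_1,c_2),s)\mid s\in E_1(c_1)\cap E_2(c_2)\}$, with projection kernels $\alpha$ and $\beta$. By distributivity, $\alpha\vee\beta$ is the preimage of $\lambda$. Since it equals $\alpha\circ\beta\circ\alpha$, any two nonempty fibres of $E$ inside $K$ meet. Each $E_i(d_i)$ contains such a fibre.
\end{proof}

A \emph{link} is a finite subdirect $R\leq D\times S$ with $S\in\SI$ and base $S/\mu_S$. We write $\delta_R\colon D\to S/\mu_S$ for its base map. If $w$ is a cell of $A$, $u$ has finite image, and $\overline w$ factors through $u$ while $w$ does not, then $(u,w)(A)$ is a link. When $\V$ is $3$-permutable, we fix an element as in Lemma~\ref{lem:centre} in each $\mu_S$-class, and write $\zeta(s)$ for the one in the class of $s$. So, for every link $R$,
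\begin{equation}\label{eq:centre}
(d,s)\in R\quad\text{implies}\quad(d,\zeta(s))\in R.
\end{equation}

\subsection{Ultraproducts}\label{subsect:ultra}

Let $P$ be an ultraproduct of finite algebras $P_n$ over a nonprincipal ultrafilter on $\mathbb N$. Add to $P_n$ a sort $\mathrm{Hom}(P_n,D)$ for each finite $D\in\V$, with the evaluation maps. In the ultraproduct of these structures, name all internal relations, and pass to a sufficiently saturated and strongly homogeneous elementary extension. Let $G$ be its automorphism group and $P^+\geq P$ its first sort. The elements of the other sorts are called \emph{points}; they are homomorphisms from $P^+$ to finite algebras.

Two points are \emph{conjugate} if they are in the same $G$-orbit, equivalently, if they belong to the same internal sets. Conjugate points agree on $P$. Let $\Omega$ be the set of points that are cells.

\begin{lemma}\label{lem:points}
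\begin{enumerate}
\item[$(i)$] Every cell of $P$ factors through the restriction to $P$ of a member of $\Omega$.
\item[$(ii)$] For points $u_1,\dots,u_k$, we have $(a_1,\dots,a_k)\in(u_1,\dots,u_k)(P)$ iff $(a_i,a_j)\in(v,v')(P^+)$ for all $i,j$ and all conjugates $v$ of $u_i$ and $v'$ of $u_j$.
\item[$(iii)$] Distinct twists of a member of $\Omega$ are not conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The internal cells separate the elements of $P$. By J\'onsson's lemma \cite{J67}, every cell of $P$ factors through their limit along some ultrafilter. Realize the type given by that ultrafilter.

$(ii)$ Necessity is clear. For sufficiency, saturation gives internal sets $U_i$ containing $u_i$ such that the condition holds for all $v\in U_i$ and $v'\in U_j$. In almost all $P_n$, the convex sets $v^{-1}(a_i)$ with $v\in U_i$ meet pairwise, so they have a common element. These elements define the required element of $P$.

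$(iii)$ The group $\mathrm{Aut}(S)$ acts freely on the cells $P_n\to S$. Distinct twists lie in distinct translates of an internal transversal.
\end{proof}

\subsection{Unification Theory}

We use the algebraic formulation of \cite{G97}. As $\V$ is locally finite, a unification problem is a finite algebra $B\in\V$. A \emph{unifier} is a homomorphism $u$ from $B$ to a finite projective algebra, and it is \emph{more general} than each unifier of the form $gu$. A set of unifiers is \emph{complete} if for every unifier it contains a more general one. A solvable problem has type $1$, $\omega$ or $\infty$ if it has a minimal complete set that is, respectively, a singleton, larger but finite, or infinite. It has type $0$ (nullary) if it has no minimal complete set. Then $\mathrm{type}(\V)$ is the maximum of these types in the order $1<\omega<\infty<0$.

Finite projective algebras are the retracts of the algebras $\F(k)$. So $B$ has a finite complete set iff there is $k$ such that every unifier of $B$ is a composite $B\to\F(k)\to A$. We solve the following problem.
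\begin{description}
\item[Problem] \textsc{Type}.
\item[Instance] A finite algebra $M$ with a majority term.
\item[Solution] Which of $\mathrm{type}(\V)=1$, $\mathrm{type}(\V)=\omega$, $\mathrm{type}(\V)>\omega$ holds.
\end{description}

\section{Ultraproducts of Projective Algebras}\label{sect:lift}

We express the condition $\mathrm{type}(\V)\leq\omega$ by a weak form of projectivity (Theorem~\ref{th:lift}).

\begin{definition}[Lifting, Task]
An algebra $A$ is \emph{lifting} if every homomorphism $A\to D$ lifts along every surjection $Y\to D$ of finite algebras. A \emph{task} on $A$ with \emph{target} $T\in\SI$ is a pair $(\varphi,E)$, where $\varphi\colon A\to D$ is a homomorphism to a finite algebra and $E\leq D\times T$ is an extension of $D$. A \emph{solution} is a homomorphism $q\colon A\to T$ with $(\varphi,q)(A)\subseteq E$. The task is \emph{rigid} if each proper subalgebra of $T$ is disjoint from some fibre $E(\varphi(a))$. We call $E$ rigid if $(\mathrm{id}_D,E)$ is rigid.
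\end{definition}

In a rigid task, $E$ is subdirect and every solution is surjective.

\begin{lemma}\label{lem:rigid}
An algebra is lifting iff every rigid task on it has a solution.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, we lift $\varphi$ along $p\colon Y\to D$ by induction on $|Y|-|D|$. We may assume that $\varphi$ is onto and that $p$ is not injective. The induction hypothesis applies if a proper subalgebra of $Y$ maps onto $D$, or if $p$ is a composite of two noninjective surjections. Otherwise $\ker p$ is an atom. Take a cell $w$ not factoring through $p$. Then $(p,w)$ identifies $Y$ with a rigid extension of $D$.
\end{proof}

\begin{definition}[Universal Homomorphism]
A homomorphism $q\colon A\to S$ with $S\in\SI$ is \emph{universal} if $(x,q)(A)\subseteq R$ for every link $R\leq D\times S$ and every homomorphism $x\colon A\to D$ with $\delta_Rx=\overline q$.
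\end{definition}

By (BP), a link $R$ is the intersection of the preimages of the links obtained by replacing $D$ with $(v,\delta_R)(D)$, for $v$ a cell of $D$. Hence finitely many links suffice in this definition.

\begin{lemma}\label{lem:glue}
Let $C\to C_0$ be a surjection of finite algebras and $\varphi\colon A\to C_0$ a homomorphism. For each cell $w$ of $C$, let $q_w\colon A\to S_w$ be a homomorphism. Suppose that $q_{\alpha w}=\alpha q_w$ for all faces $\alpha w$, that $q_w=w\varphi$ for old $w$, and that $q_w$ is universal for new $w$. Then $\varphi$ has a lift $g\colon A\to C$ with $wg=q_w$ for all $w$.
\end{lemma}
\begin{proof}
List the new cells, one for each kernel, as $w_1,\dots,w_s$ in order of size. Let $C_i$ be the quotient of $C$ determined by $C_0,w_1,\dots,w_i$, so $C_s=C$. By (CD), $C_i\leq C_{i-1}\times S_{w_i}$ is a link. If $g$ is the lift to $C_{i-1}$, then $\overline{w_i}g=\overline{q_{w_i}}$, by the condition on faces. By universality, $(g,q_{w_i})$ is a lift to $C_i$.
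\end{proof}

\begin{theorem}\label{th:lift}
\begin{enumerate}
\item[$(i)$] If $\mathrm{type}(\V)\leq\omega$, then every ultraproduct of finite projective algebras is lifting.
\item[$(ii)$] If $\V$ is $3$-permutable and every ultraproduct of finite free algebras is lifting, then $\mathrm{type}(\V)\leq\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ The inclusion of a finite subalgebra $B$ in the ultraproduct $P$ is induced by unifiers $B\to P_n$. Almost all of them are instances of a single unifier $B\to\F(k)$, so the inclusion is a composite $B\to\F(k)\to P$. Thus any lifting problem for $P$ is solvable on each finite subalgebra, and hence on $P$ by compactness.

$(ii)$ Let $B$ be a finite subalgebra of an ultraproduct $P$ of finite free algebras. We show that the inclusion is a composite $B\to\F(k)\to P$. This is enough. Indeed, if some finite algebra had unifiers $u_n$ into free algebras with $u_n$ not passing through $\F(n)$, then their ultraproduct would pass through some $\F(k)$, and so would almost all $u_n$.

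Let $A$ be a countable elementary subalgebra of $P$ containing $B$. It is the union of a chain $B=B_0\leq B_1\leq\cdots$ of finite algebras. Every finite $C\leq P$ has a homomorphism to $A$ fixing $C\cap A$. By compactness, homomorphisms from $A$ to finite algebras extend to $P$. Hence $A$ is lifting.

\medskip
\emph{Claim:} For $S\in\SI$ and $n\in\mathbb N$ there is $n'\geq n$ with the following property. If $Y\to Y_0$ is a surjection of finite algebras whose new cells all have codomain $S$, and $g\colon B_{n'}\to Y_0$ is a homomorphism, then $g|_{B_n}$ lifts to $Y$.

Every $\psi\colon A\to S/\mu_S$ has a universal lift $q_\psi\colon A\to S$. Indeed, by \eqref{eq:centre}, finitely many of the conditions $(x_i,R_i)$ define an extension of the image of $(\psi,x_1,\dots,x_k)$, and compactness applies. By K\"onig's lemma, there are $n=n_0\leq n_1\leq n_2$, depending on $\psi$, such that for $i=0,1$ and every link $R\leq D\times S$,
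\begin{equation}\label{eq:local}
x\colon B_{n_{i+1}}\to D\ \text{ and }\ \delta_Rx=\psi|_{B_{n_{i+1}}}\quad\text{imply}\quad(x,q_\psi)(B_{n_i})\subseteq R.
\end{equation}
Here we use that finitely many links suffice. By K\"onig's lemma again, there is $n'$ such that every homomorphism $B_{n'}\to S/\mu_S$ agrees on $B_{n_2(\psi)}$ with some $\psi$ having $n_2(\psi)\leq n'$.

Given $Y$ and $g$, take one new cell $w$ for each kernel, and choose such a $\psi_w$ for $\overline wg$. Put $q_w=q_{\psi_w}$. By \eqref{eq:local} with $i=1$, the pair $(g,q_w)$ maps $B_{n_1(\psi_w)}$ into the image of $Y$ in $Y_0\times S$. Let $w\neq w'$, say with $n_1(\psi_w)\leq n_1(\psi_{w'})$. Apply \eqref{eq:local} with $i=0$ to $\psi_w$ and $x=(g,q_{w'})$. It shows that $(g,q_{w'},q_w)$ maps $B_n$ into the corresponding image of $Y$. By (BP), $(g,(q_w)_w)$ maps $B_n$ into $Y$, which proves the claim.
\medskip

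List $\SI$ as $S_1,\dots,S_s$ in order of size. Choose $B=C_s\leq\dots\leq C_0$ in the chain, with $C_{i-1}$ given by the claim for $S_i$ and $C_i$. Let $Y\to C_0$ be a surjection from a finite free algebra. Let $Y_i$ be the quotient of $Y$ determined by $C_0$ and all cells onto $S_1,\dots,S_i$. Starting with the identity of $C_0=Y_0$, the claim gives successive lifts $C_i\to Y_i$. The last one is a homomorphism $B\to Y$ whose composite with $Y\to C_0\leq P$ is the inclusion.
\end{proof}

\section{Classification of Varieties}\label{sect:class}

We first dispose of the varieties that are not $3$-permutable (Theorem~\ref{th:perm}). We then characterize the condition $\mathrm{type}(\V)\leq\omega$ (Theorem~\ref{th:fin}), and finally separate the unitary from the finitary type (Theorem~\ref{th:main}).

\subsection{Permutability}

\begin{theorem}\label{th:perm}
If $\V$ is not $3$-permutable, then $\mathrm{type}(\V)>\omega$. If moreover all nontrivial subalgebras of members of $\SI$ are subdirectly irreducible, then $\mathrm{type}(\V)=0$.
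\end{theorem}
\begin{proof}
Some finite algebra $A$ has congruences $\alpha,\beta$ and elements $a\mathrel\beta a'\mathrel\alpha b'\mathrel\beta b$ with $(a,b)\notin\alpha\circ\beta\circ\alpha$. Apply Lemma~\ref{lem:close} to $a/\alpha$ and $b/\alpha$. The resulting pair is not in $\beta$, so it is separated by a cell $A\to S$ whose kernel contains $\beta$. Let $D=A/\alpha$, let $R$ be the image of $A$ in $D\times S$, and let $d_1,d_0,d_2$ be the classes of $a,a',b$. Then $R(d_1)\cap R(d_2)=\emptyset$, while $R(d_0)$ meets both sets. Let
$$\rho=\{(d,d')\mid R(d)\cap R(d')\neq\emptyset\},$$
a reflexive and symmetric subalgebra of $D^2$.

Put $\kappa=|M|^f$ and $N=6\kappa+2$, and let $L$ be the set of pairs $ij$ with $i\neq j$ in $\{1,\dots,N\}$. For $n\geq2\kappa N$, take an $|L|$-graph $H_n$ as in (EH). Define a graph whose vertices are the pairs $(z,i)$, with $z$ a vertex of $H_n$ and \emph{label} $i\in\{1,\dots,N\}$. For each edge $(z_{ij})_{ij\in L}$ of $H_n$, join $(z_{ij},i)$ to $(z_{ji},j)$. Any $2\kappa N$ vertices of this graph induce a forest.

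Let $D_n$ be the algebra of maps from the vertices to $D$ that send adjacent vertices to $\rho$-related elements. Let $p=(p_v)_v\colon F_n\to D_n$ be a surjection from a finite free algebra. Let $a_i\in D_n$ take the value $d_1$ on label $i$ and $d_0$ elsewhere, and let $b_j\in D_n$ take the value $d_2$ on label $j$ and $d_0$ elsewhere. For $ij\in L$, choose $t_{ij}\in p^{-1}(a_i)$ and $t'_{ij}\in p^{-1}(b_j)$ by Lemma~\ref{lem:close}.

\medskip
\emph{Claim:} Every homomorphism $y$ on $F_n$ with at most $\kappa$ values satisfies $y(t_l)=y(t'_l)$ for some $l\in L$.

Let $E=(p,y)(F_n)$ and $E_v=(p_v,y)(F_n)$. By (BP), $E(c)=\bigcap_vE_v(c(v))$ for $c\in D_n$. For $c=a_i$, a set $W_i$ of at most $\kappa$ vertices already gives this intersection. Choose $W'_j$ likewise for $b_j$. Let $U_i\subseteq W_i$ consist of the vertices of label $i$, and $U'_j\subseteq W'_j$ of those of label $j$.

There are at most $\kappa N$ pairs $ij$ with $U_i\cap W'_j\neq\emptyset$, and at most $\kappa N$ with $U'_j\cap W_i\neq\emptyset$. The chosen vertices span fewer than $2\kappa N$ edges, so fewer than $4\kappa N$ pairs have an edge between $U_i$ and $U'_j$. As $|L|>6\kappa N$, some $ij\in L$ has none of these properties. The map $c$ with value $d_1$ on $U_i$, $d_2$ on $U'_j$ and $d_0$ elsewhere then belongs to $D_n$. It agrees with $a_i$ on $W_i$ and with $b_j$ on $W'_j$. So $\emptyset\neq E(c)\subseteq E(a_i)\cap E(b_j)$, and the claim follows from the choice of $t_{ij},t'_{ij}$.
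\medskip

Let $F$ be free on $x_l,x'_l$ ($l\in L$), and let $u_n\colon F\to F_n$ send these to $t_l,t'_l$. Infinitely many $u_n$ have the same kernel. Let $B$ be the quotient of $F$ by this kernel, so that these $u_n$ embed $B$ in $F_n$. By (CD), a homomorphism $B\to S$ factors through the restrictions of at most $f$ cells of $F_n$. By the claim,
\begin{equation}\label{eq:pair}
\text{every homomorphism $B\to S$ identifies some pair $x_l,x'_l$.}
\end{equation}

Suppose that $B$ has a finite complete set. Then $u_n=gh$ with $h\colon B\to\F(k)$, for a fixed $k$ and arbitrarily large $n$. Colour each vertex $z$ of $H_n$ by the tuple $(p_{(z,i)}g)_{i\leq N}$. For $n\geq|D|^{kN}$ there is a monochromatic edge. Its colour is a tuple of homomorphisms $g_i\colon\F(k)\to D$ whose values are pairwise $\rho$-related, with $g_ih(x_{ij})=d_1$ and $g_jh(x'_{ij})=d_2$. By the Helly property, we can send each free generator $x$ to an element of $\bigcap_iR(g_i(x))$. This defines $q\colon\F(k)\to S$ with $(g_i,q)(\F(k))\subseteq R$ for all $i$. Then $qh(x_l)\in R(d_1)$ and $qh(x'_l)\in R(d_2)$ for all $l$, contrary to \eqref{eq:pair}. This proves the first statement.

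For the second, take instead $B=F/\bigcap_l\mathrm{Cg}(x_l,x'_l)$. By the extra hypothesis and (CD), \eqref{eq:pair} holds for all $S\in\SI$. A homomorphism from $F$ to a finite algebra induces one on $B$ as soon as each cell of that algebra identifies the images of some pair. So all $u_n$ are unifiers of $B$, and as above $B$ has no finite complete set.

Define the \emph{profile} of a unifier $h\colon B\to A$ as the set of all triples
$$\bigl(S,\ \{R(a)\mid a\in A\},\ \{l\in L\mid R(h(x_l))\cap R(h(x'_l))=\emptyset\}\bigr),$$
where $S\in\SI$ and $R\leq A\times S$ is subdirect. There are finitely many profiles. We show that unifiers $h_1\colon B\to A_1$ and $h_2\colon B\to A_2$ with the same profile have a common generalization. Then $B$ has no infinite minimal complete set either, so it is nullary.

Take a surjection $Y\to A_1\times A_2$ with $Y$ finite and free. Lift $(h_1,h_2)$ to $h\colon F\to Y$, choosing each pair $h(x_l),h(x'_l)$ by Lemma~\ref{lem:close}. It remains to exclude a cell $y\colon Y\to S$ that separates all these pairs. Given such a cell, let $R_i$ be the image of $Y$ in $A_i\times S$. By (BP), the values of $y$ over $(a_1,a_2)$ form the nonempty set $R_1(a_1)\cap R_2(a_2)$. By the Helly property and the choice of $h$, for each $l$ there is $i$ with $R_i(h_i(x_l))\cap R_i(h_i(x'_l))=\emptyset$. Let $R'\leq A_1\times S$ give the same triple for $h_1$ as $R_2$ gives for $h_2$. Then $R_1\cap R'$ is an extension of the projective algebra $A_1$, so it contains the graph of a homomorphism $q$. But $qh_1$ separates all pairs, contrary to \eqref{eq:pair}.
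\end{proof}

\begin{remark}
Algebras in a $3$-permutable variety have no nontrivial compatible partial orders \cite{HM73}. So no nontrivial finite lattice with monotone operations generates a unitary or finitary variety. Distributive lattices, Kleene algebras and De Morgan algebras satisfy both hypotheses of Theorem~\ref{th:perm}. For the last two, order the three-element Kleene algebra by placing its fixpoint below $0$ and $1$.

Permutability is not necessary for unitary type. The algebra $(\{0,1\},m,\to)$ preserves the relation $\{01,10,11\}$, whose projection kernels do not permute. Yet every system has the most general unifier $x\mapsto p_1\to(p_2\to\cdots(p_k\to x))$, where the $p_i$ are the terms $s\to t$ and $t\to s$ for its equations $s=t$. Nor is permutability sufficient for $\mathrm{type}(\V)\leq\omega$, since some finite Heyting algebras generate nullary varieties \cite{DKW}.
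\end{remark}

\subsection{Finitary Type}

Conjugate points are distinct on $P^+$ but equal on $P$. This creates tasks on $P$ that do not come from the factors $P_n$. A template is a finite model of this effect for one conjugacy class. We introduce two kinds of certificates for templates. The first trades a task for one that depends on fewer classes, and the second trades it for tasks with a larger target. We prove that certificates are necessary (Lemma~\ref{lem:nec}), and that finitely many of them are sufficient (Lemma~\ref{lem:suf}).

\begin{definition}[Template]
A \emph{template} consists of a finite algebra $B$, surjective homomorphisms $o_1,\dots,o_r\colon B\to W$ with $r\geq2$, a congruence $\mu$ of $W$, a map $\zeta$ sending each $w\in W$ to a fixed representative of its $\mu$-class, and a relation $E$, such that:
\begin{enumerate}
\item[$(T_1)$] for each $b\in B$, the elements $o_1(b),\dots,o_r(b)$ lie in one $\mu$-class;
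\item[$(T_2)$] for each $i$ and $w\in W$, some $b$ has $o_i(b)=w$ and $o_j(b)=\zeta(w)$ for all $j\neq i$;
\item[$(T_3)$] $E\leq B'\times T$, with $T\in\SI$, is a rigid extension of $B'=\{b\mid o_1(b)=\dots=o_r(b)\}$.
\end{enumerate}
Its \emph{size} is $|B|+r$.
\end{definition}

For an $r$-graph $\Gamma$, let $B^\Gamma$ be the algebra of families $(b_e)$ in $B$, indexed by the edges, such that all $o_i(b_e)$ lie in one $\mu$-class, and $o_i(b_e)=o_j(b_{e'})$ whenever the $i$th vertex of $e$ is the $j$th vertex of $e'$. For $b\in B'$, let $\hat b\in B^\Gamma$ be the constant family. We identify an edge with its projection $B^\Gamma\to B$.

Call a nonempty set $\tau$ of edges \emph{closed} if every other edge has at most one vertex covered by $\tau$. By $(T_2)$,
\begin{equation}\label{eq:closed}
\text{$B^\Gamma\to B^\tau$ is onto when $\tau$ is closed,}
\end{equation}
since we can give all uncovered vertices the representative of the common $\mu$-class. In a forest, $k\geq1$ edges lie in a closed set of at most $2k$ edges, since each edge that must be added merges components.

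\begin{definition}[Certificate of the First Kind]
This consists of a nonempty forest $\tau_0$ with at most $4f$ edges, a surjective homomorphism $\delta$ from $B^{\tau_0}$ to a quotient $Q$ of $T$, and, for each $(b,s)\in(B'\times T)\setminus E$:
\begin{enumerate}
\item[$(A_1)$] a forest $\tau\supseteq\tau_0$ with at most two further edges, in which distinct components of $\tau_0$ remain disconnected;
\item[$(A_2)$] a subdirect $E_{b,s}\leq B^\tau\times T$, with base $Q$ and base map induced by $\delta$, such that $(\hat b,s)\notin E_{b,s}$.
\end{enumerate}
\end{definition}

\begin{definition}[Certificate of the Second Kind]
This consists of:
\begin{itemize}
\item an algebra $U\in\SI$ with $|U|>|T|$, and a homomorphism $\pi$ from a subalgebra of $U$ to $T$;
\item a nonempty forest $\tau$ and a subdirect $C\leq B^\tau\times U\times\dots\times U$, with projections $y=y_1,\dots,y_k$ onto $U$, where $k,|\tau|\leq10f|B|4^{|M|}$;
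\item an equivalence $\sim$ on the set $X$ of faces of $y_1,\dots,y_k$;
\item for each $w\in X$ that is old relative to $C\to B^\tau$, an edge $e(w)\in\tau$ through which $w$ factors.
\end{itemize}
For $w\in X$, let $w^*$ be the homomorphism $(w,(e(\alpha w))_\alpha)$ on $C$, where $\alpha$ ranges over the cells of $S_w$ with $\alpha w$ old. We require:
\begin{enumerate}
\item[$(C_1)$] the image of $C$ in $B^\tau\times U$ given by $y$ is rigid;
\item[$(C_2)$] $y_i\sim y$ for all $i$, and distinct twists of a cell are inequivalent; if $w\sim w'$, then $S_w=S_{w'}$, both cells are old or both are new, $\alpha w\sim\alpha w'$ for all $\alpha$, and $w^*(C)=w'^*(C)$;
\item[$(C_3)$] if $c\in C$ lies over $\hat b$ with $b\in B'$, and equivalent cells agree on $c$, then $\pi(y(c))$ is defined and belongs to $E(b)$.
\end{enumerate}
\end{definition}

All these data have computably bounded size, so it is decidable whether a template has a certificate.

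\begin{lemma}\label{lem:nec}
If $\mathrm{type}(\V)\leq\omega$, then every template has a certificate.
\end{lemma}
\begin{proof}
Take $r$-graphs $\Gamma_n$ as in (EH), and a surjection from a finite free algebra onto $B^{\Gamma_n}$. Let $P_n$ be a minimal subalgebra of the free algebra that maps onto $B^{\Gamma_n}$. The surjection lifts to a homomorphism into $P_n$, whose restriction to $P_n$ is bijective by minimality. So $P_n$ is projective.

Apply Section~\ref{subsect:ultra} to the $P_n$, with extra sorts for the vertices and edges of $\Gamma_n$. This gives a forest $\Gamma^+$, whose edges define points $P^+\to B$. Call a member of $\Omega$ \emph{old} if it factors through an edge. Fix an internal function choosing such an edge $e(w)$ for each old $w$.

By (EH) and saturation, some edge $e_0$ has $o_1e_0,\dots,o_re_0$ conjugate. Thus $e_0(P)\subseteq B'$, and the constant families show that equality holds. By Theorem~\ref{th:lift}$(i)$, the rigid task $(e_0|_P,E)$ has a solution, which is a cell of $P$. By Lemma~\ref{lem:points}$(i)$, the solution is $\pi y|_P$ for some $y\colon P^+\to U$ in $\Omega$ and some surjection $\pi\colon y(P)\to T$.

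Let $(b,s)\in B'\times U$ lie outside $(e_0,y)(P)$. Any two edges attain the pair $(b,b)$. So Lemma~\ref{lem:points}$(ii)$, after applying an element of $G$, provides a \emph{witness}. This is either an edge $e$ with $(b,s)\notin(e,y)(P^+)$, or a conjugate $y'$ of $y$ with $(s,s)\notin(y,y')(P^+)$.

\medskip
\emph{Case 1: $|U|=|T|$.} We may assume that $U=T=y(P)$ and $\pi=\mathrm{id}$. Then all witnesses are edges. Start with the edges $e(w)$ for the old faces $w$ of $y$, or with any edge if there are none. As long as two components can be joined by a path of at most three edges, add that path. The result is a closed forest $\tau_0$ with at most $4f$ edges. Let $Q$ be the quotient of $T$ determined by the old faces of $y$, and let $\delta\colon B^{\tau_0}\to Q$ be the induced map.

For $(b,s)\notin E$, add a witness $e$ to $\tau_0$. If $e$ is disjoint from $\tau_0$ but joined to it by an edge, add that edge too. By the construction of $\tau_0$, the resulting forest $\tau$ is closed and satisfies $(A_1)$. Let $E_{b,s}$ be the image of $P^+$ in $B^\tau\times T$. It is subdirect by \eqref{eq:closed}, has base $Q$ by (CD), and omits $(\hat b,s)$. So $(A_2)$ holds.

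\medskip
\emph{Case 2: $|U|>|T|$.} Choose a witness for each pair in $B'\times U$ outside $(e_0,y)(P)$. Let $y_1=y$, and let $y_2,\dots,y_k$ be the chosen conjugates.

Let $U_0$ be a proper subalgebra of $U$. By minimality of $P_n$, for each cell $P_n\to U$ there is an element of $B^{\Gamma_n}$ over which the cell takes no value in $U_0$. By (BP), this is already forced by the components of that element at $|M|$ edges. By transfer, such edges exist for $y$.

Let $\tau$ be a closed forest containing these edges for all $U_0$, the edges chosen as witnesses, and $e(w)$ for all old faces $w$ of the $y_i$. Then $k\leq|B||M|+1$, and we can take $|\tau|\leq2(|M|2^{|M|}+|B||M|+fk)$. Both numbers are within the bound. Let $C$ be the image of $P^+$ in $B^\tau\times U^k$, and let $\sim$ be conjugacy. The two meanings of ``old'' agree on $X$.

Condition $(C_1)$ holds by the choice of $\tau$. Condition $(C_2)$ holds by Lemma~\ref{lem:points}$(iii)$ and because $G$ commutes with $w\mapsto e(w)$. If $c$ is as in $(C_3)$, then all $y_i$ take the same value $s$ on $c$, so no witness was chosen for $(b,s)$. Hence $(b,s)\in(e_0,y)(P)$, and $\pi(s)\in E(b)$.
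\end{proof}

\begin{lemma}\label{lem:suf}
There is a number $c_M$, computable from $M$, with the following property. If $\V$ is $3$-permutable and every template of size at most $c_M$ has a certificate, then every ultraproduct of finite free algebras is lifting.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded by a computable function of $M$. By Lemma~\ref{lem:rigid}, we must solve all rigid tasks $(\varphi,E)$ on all such ultraproducts $P$. We use downward induction on the size of the target $T$, simultaneously for all $P$.

\medskip
\emph{Step 1: Levels.} Let $\OO$ be a finite set of conjugacy classes in $\Omega$, closed under taking faces. Let $A_\OO\leq\prod_{u\in\Omega}S_u$ consist of the functions that are constant on each class in $\OO$ and agree on each finite subset of $\Omega$ with the evaluation of some element of $P^+$. This algebra is compact, is invariant under $G$, and contains $P$.

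The task has \emph{level} $\OO$ if $\varphi\colon P\to D$ extends to a homomorphism $A_\OO\to D$ depending on finitely many coordinates. Every task has a level. Indeed, by Lemma~\ref{lem:points}$(i)$, $\varphi$ factors through finitely many members of $\Omega$. If $\OO$ contains their classes, then $P$ and $A_\OO$ have the same projection to these coordinates, by Lemma~\ref{lem:points}$(ii)$.

We use a second induction, on $|\OO|$. At level $\emptyset$, $\varphi$ is the restriction of a point. Points lift along surjections of finite algebras, by transfer from the free factors $P_n$, so the task is solvable.

Now let $\OO\neq\emptyset$. Let $O\in\OO$ be a class of cells of maximal size, with codomain $S$. Remove $O$ and its twists to obtain $\OO'$, and put $A=A_{\OO'}$. Thus $A_\OO$ consists of the members of $A$ that are constant on $O$. We may assume $|O|>1$. For $a\in A$, all values $a(u)$ with $u\in O$ lie in one $\mu_S$-class. Moreover:
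\begin{itemize}
\item[$(*)$] for $a\in A$ and $O_1\subseteq O$, there is $a'\in A$ with $a'(u)=\zeta(a(u))$ for $u\in O_1$, and $a'(v)=a(v)$ whenever $v$ has no face in $O_1$.
\end{itemize}
By compactness it suffices to arrange this on a finite set of coordinates closed under faces. There we treat the cells $u\in O_1$ one at a time. By (CD), the cells not having $u$ as a face form a link with $u$, so \eqref{eq:centre} applies. Those cells include the other members of $O$ and the members of the classes in $\OO'$.

\medskip
\emph{Step 2: A bounded template.} We may assume that $\varphi\colon A_\OO\to D$ is onto and that $D$ is nontrivial. Apply (BP) and (CD) to the cells of $D$. This gives finitely many \emph{constraints} $(u_j,E_j)$, $j\in J$, with $u_j\in\Omega$ and $E_j\leq u_j(A_\OO)\times T$ subdirect, such that
$$E(\varphi(a))=\bigcap_{j\in J}E_j(a(u_j))\qquad(a\in A_\OO).$$
Let $T/\lambda$ be the base of $E$. Choose a bounded $J_0\subseteq J$ such that the values $a(u_j)$, $j\in J_0$, determine the $\lambda$-class containing $E(\varphi(a))$, and such that the constraints in $J_0$ alone form a rigid task on $P$. The first requirement takes at most $f$ indices by (CD). The second takes at most $|T|$ for each proper subalgebra of $T$. Let $\Omega_0$ consist of the faces of these $u_j$ and of two members of $O$.

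For each $j\in J$ there is a bounded set $\Omega_j\supseteq\Omega_0\cup\{u_j\}$, closed under faces, such that:
\begin{itemize}
\item[$(**)$] every $a\in A$ constant on $O\cap\Omega_j$ agrees with a member of $A_\OO$ at all $u_l$ with $l\in J_0\cup\{j\}$.
\end{itemize}
To see this, take a tuple of values at these coordinates not attained in $A_\OO$, and take $s\in S$. Consider the set of $a\in A$ attaining the tuple, and the sets $\{a\in A\mid a(u)=s\}$ for $u\in O$. They are closed and convex, with empty intersection. So two of them already have empty intersection. Put the members of $O$ involved into $\Omega_j$, for every tuple and every $s$.

Call $j,j'$ \emph{similar} if $E_j=E_{j'}$ and there is a bijection $\Omega_j\to\Omega_{j'}$ that fixes $\Omega_0$, sends $u_j$ to $u_{j'}$, preserves codomains and membership in $O$, and identifies $A|_{\Omega_j}$ with $A|_{\Omega_{j'}}$. There are boundedly many similarity classes. Fix such identifications within each class, and take $9f+1$ copies, called \emph{slots}, of its algebra $A|_{\Omega_j}$. Let $B$ be the fibre product of all slots over $A|_{\Omega_0}$. The coordinates in $\Omega_0$ are shared, and every other coordinate belongs to a single slot. A \emph{filling} $\sigma$ assigns to each slot an index in its class. It identifies the coordinates of $B$ with members of $\Omega$, and so defines a homomorphism $\beta^\sigma\colon A\to B$.

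Let $o_1,\dots,o_r$ be the coordinates of $B$ corresponding to members of $O$. By $G$-invariance they have a common image $W\leq S$. Give $W$ the restrictions of $\mu_S$ and $\zeta$. Then $(T_1)$ holds. For $(T_2)$, take $a\in A$ with value $w$ at the coordinate $o_i$, and use $(*)$ to put $\zeta(w)$ at all other members of $O$. If $o_i$ is shared, use the result in all slots. Otherwise use it in the slot of $o_i$, and for the other slots apply $(*)$ once more to the remaining member of $O$. This does not change the values on $\Omega_0$, which is closed under faces.

For $b\in B'$, let $E^\circ(b)$ be the intersection, over all slots, of the sets $E_j(b(u_j))$. By $(**)$, each of these sets contains a fibre of $E$, and all those fibres lie in one $\lambda$-class. By Lemma~\ref{lem:centre}, $E^\circ$ is an extension of $B'$. It is rigid because it includes the constraints in $J_0$. We have obtained a template of bounded size, and we let $c_M$ be the bound. By hypothesis, this template has a certificate.

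In each of the two cases below we \emph{reserve} at most $9f$ coordinates of $B$. Each similarity class then has a slot with no reserved coordinate outside $\Omega_0$. Fix a filling $\sigma_0$. For $j\in J$, let $\sigma_j$ be obtained from $\sigma_0$ by putting $j$ in such a slot. It suffices to find a homomorphism $q\colon P\to T$ with
\begin{equation}\label{eq:goal}
(\beta^{\sigma_j},q)(P)\subseteq E^\circ\qquad\text{for all }j\in J.
\end{equation}

\medskip
\emph{Step 3: Certificates of the first kind.} For each cell $v$ of $Q$, the cell $v\delta$ factors through one coordinate of $B$ on one edge of $\tau_0$, by (CD). Reserve that coordinate. Also reserve $o_i$ whenever the $i$th vertex of an edge of $\tau_0$ lies on another edge of $\tau_0$. This reserves at most $f+8f$ coordinates.

Given a filling $\sigma$, regard the $o_i$ as members of $O$. A \emph{placement} of a forest $\tau$ is a family $(g_e)_{e\in\tau}$ in $G$ with $g_eo_i=g_{e'}o_l$ whenever the $i$th vertex of $e$ is the $l$th vertex of $e'$. It defines a homomorphism
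$$A\to B^\tau,\qquad a\mapsto(\beta^\sigma(a\circ g_e))_{e\in\tau},$$
which sends each $a\in P$ to the constant family with value $\beta^\sigma(a)$. As $G$ is transitive on $O$, placements can be built edge by edge. Fix one for $\tau_0$ and $\sigma_0$. It is also a placement of $\tau_0$ for each $\sigma_j$. By $(A_1)$, it extends, for $\sigma_j$, to the forest belonging to each $(b,s)$. Let $\psi_{j,b,s}$ be the resulting homomorphism on $A$.

The composite of $\psi_{j,b,s}$ with $\delta$ depends only on reserved coordinates on $\tau_0$, so it is independent of $j,b,s$. By Lemma~\ref{lem:centre}, the sets
$$\bigcap_{j,b,s}E_{b,s}(\psi_{j,b,s}(a))\qquad(a\in A)$$
are nonempty. They are the fibres of a task of level $\OO'$. For $a\in P$, this fibre is contained in every $E^\circ(\beta^{\sigma_j}(a))$ by $(A_2)$, and hence in $E(\varphi(a))$. So the new task is rigid. By the second induction it has a solution, and this satisfies \eqref{eq:goal}.

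\medskip
\emph{Step 4: Certificates of the second kind.} Write each old $w\in X$ as $\gamma_we(w)$, with $\gamma_w$ a cell of $B$. By $(C_2)$, $\gamma_w$ depends only on the $\sim$-class of $w$, and each class contains a face of $y$. For each $\gamma_w$, reserve a coordinate through which it factors. This reserves at most $f$ coordinates.

We now add variables, in order to make certain tasks with target $U$ rigid. For a finite set $Z$, let $P[Z]\geq P$ be the ultraproduct of the free algebras obtained by adding $Z$ to the generators of the $P_n$. A map $\rho\colon Z\to Z'$ induces a homomorphism $P[\rho]\colon P[Z]\to P[Z']$ that fixes $P$ and is onto if $\rho$ is.

For $u\in\Omega$ and $(s_z)\in S_u^Z$, let $u[(s_z)]\colon P[Z]\to S_u$ evaluate the old generators by $u$ and each $z$ by $s_z$. For fixed $t\in P[Z]$ and $(s_z)$, the value at $t$ is an internal function of $u$. So it is defined on $\Omega$ and depends only on the conjugacy class of $u$. By transfer, if $a_z\in A$ for $z\in Z$, then the function $u\mapsto u[(a_z(u))](t)$ belongs to $A$.

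Applying this slot by slot, we see that a filling $\sigma$ and a map $\nu\colon Z\to B$ define a homomorphism $\beta^\sigma_\nu\colon P[Z]\to B$. It extends both $\beta^\sigma|_P$ and $\nu$, and it commutes with the maps $P[\rho]$. Since the members of $O$ are conjugate, $o_i\beta^\sigma_\nu$ depends only on $o_i\nu$, and the same holds modulo $\mu$. So a map $\nu\colon Z\to C$, followed by $C\to B^\tau$, defines edge by edge a homomorphism
$$\beta^\sigma_\nu\colon P[Z]\to B^\tau.$$
It is onto if $\nu$ is, and it sends each $a\in P$ to the constant family with value $\beta^\sigma(a)$.

For $w\in X$, put $Z_w=w^*(C)$. We construct homomorphisms $h_w\colon P[Z_w]\to S_w$. Writing $w^\nu=h_wP[w^*\nu]$ for $\nu\colon Z\to C$, we require:
\begin{enumerate}
\item[$(R_1)$] $h_w$ depends only on the $\sim$-class of $w$, and $(\alpha w)^\nu=\alpha w^\nu$;
\item[$(R_2)$] if $w$ is old, then $w^\nu=w\beta^{\sigma_0}_\nu$;
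\item[$(R_3)$] if $w$ is new, then $h_wP[\rho]$ is universal for every surjection $\rho\colon Z\to Z_w$.
\end{enumerate}
For old $w$, take $h_w=\gamma_w\beta^{\sigma_0}_\xi$, where $\xi\colon Z_w\to B$ is the component $e(w)$. This gives $(R_2)$, and $(R_1)$ for old cells.

New cells are treated in order of size. Note that $(\alpha w)^*$ is a function of $w^*$, and is the same function for equivalent cells. By $(C_2)$, it is enough to treat one face $w$ of $y$ from each class up to twists, and to define $h$ on the twists by $(R_1)$.

Let $C_1$ be the quotient of $C$ determined by $B^\tau$ and the members of $X$ smaller than $w$. For surjective $\nu\colon Z\to C$, Lemma~\ref{lem:glue} gives a lift $g\colon P[Z]\to C_1$ of $\beta^{\sigma_0}_\nu$ with $vg=v^\nu$ for those smaller cells $v$. Then $\overline wg=\psi P[w^*\nu]$ for a homomorphism $\psi\colon P[Z_w]\to S_w/\mu_{S_w}$ independent of $\nu$. We need a lift $h_w$ of $\psi$ satisfying $(R_3)$.

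Consider the task on $P[Z]$ formed by $g$ and the image of $C$ in $C_1\times U$ given by $y$. It is rigid by $(C_1)$, since $\beta^{\sigma_0}_\nu$ is onto. Add to it finitely many of the conditions required for its $w$-component to be universal. The image of $C$ in $C_1\times S_w$ is a link, so the fibres remain nonempty by \eqref{eq:centre}. The task also remains rigid. Since $|U|>|T|$, the first induction gives a solution. By compactness, $\psi P[w^*\nu]$ has a universal lift $h\colon P[Z]\to S_w$.

It remains to remove the dependence on $Z$. By Lemma~\ref{lem:points}$(i)$, $h$ factors through at most $f$ cells that are points for $P[Z]$. Colour each $z\in Z$ by its values under these cells; there are at most $|M|^f$ colours. Given $n$, take the fibres of $\nu$ so large that each fibre of $w^*\nu$ has $n$ elements of one colour. Let $Z'$ be the union of these $n$-element sets. By transfer, the restriction of $h$ to $P[Z']$ factors through $P[Z']\to P[Z_w]$. This gives a lift $h^{(n)}$ of $\psi$.

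Let $\rho\colon Z''\to Z_w$ be a surjection with fibres of size at most $n$. We can regard $Z''$ as a subset of $Z'$ over $Z_w$, and then $Z''$ is a retract of $Z$ over $Z_w$. Composing with the retraction extends each homomorphism $x$ in the definition of universality from $P[Z'']$ to $P[Z]$. So $h^{(n)}P[\rho]$, which is the restriction of $h$, is universal. Universality is a closed condition on the lifts of a fixed homomorphism. Hence any accumulation point $h_w$ of the sequence $h^{(n)}$ satisfies $(R_3)$. This completes the construction.

Finally, let $\nu=\mathrm{id}_C$ and $j\in J$. By the choice of the reserved coordinates, $(R_2)$ also holds with $\sigma_j$ in place of $\sigma_0$. Lemma~\ref{lem:glue} gives a lift $g_j\colon P[C]\to C$ of $\beta^{\sigma_j}_\nu$ with $wg_j=w^\nu$ for all $w\in X$. For $a\in P$ we have $w^\nu(a)=h_w(a)$. So equivalent cells agree on $g_j(a)$, and $y(g_j(a))=h_y(a)$ does not depend on $j$. By $(C_3)$, the homomorphism $q=\pi h_y|_P$ satisfies \eqref{eq:goal}.
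\end{proof}

\begin{theorem}\label{th:fin}
$\mathrm{type}(\V)\leq\omega$ iff $\V$ is $3$-permutable and every template of size at most $c_M$ has a certificate.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{th:perm} and Lemma~\ref{lem:nec}. Sufficiency follows from Lemma~\ref{lem:suf} and Theorem~\ref{th:lift}$(ii)$.
\end{proof}

\subsection{Unitary Type}

Following \cite{GS04}, we recognize the unitary type by products of projective algebras. In our setting a single product suffices. Put $n_M=2^{|M|}+1$.

\begin{lemma}\label{lem:product}
If $\F(n_M)^2$ is projective, then so is the product of any two finite projective algebras $A_1,A_2$.
\end{lemma}
\begin{proof}
A finite lifting algebra is projective. So, by Lemma~\ref{lem:rigid}, it suffices to solve $(\mathrm{id},E)$ for each rigid extension $E\leq(A_1\times A_2)\times T$. Let $R_i$ be the image of $E$ in $A_i\times T$. By (BP), $E(a_1,a_2)=R_1(a_1)\cap R_2(a_2)$. If $R_2=A_2\times T$, then projectivity of $A_1$ gives a solution, and symmetrically.

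Suppose that each $R_i$ has a fibre different from $T$. Choose homomorphisms $\F(n_M)\to A_i$ whose images contain an element with such a fibre, and the $i$th component of a witness to rigidity for each proper subalgebra of $T$. The induced task on $\F(n_M)^2$ is rigid, and it has a solution by projectivity. The solution is a cell, so by (CD) it factors through one projection, say the first. Then $R_2(a_2)=T$ for all $a_2$ in the image of the second homomorphism, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be a nontrivial finite algebra of finite signature with a majority term, generating the variety $\V$. Let $(F)$ be the condition that $\V$ is $3$-permutable and every template of size at most $c_M$ has a certificate. Then
$$\mathrm{type}(\V)=
\begin{cases}
1, & \text{if $(F)$ holds and $\F(n_M)^2$ is projective;}\\
\omega, & \text{if $(F)$ holds and $\F(n_M)^2$ is not projective;}\\
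\infty\text{ or }0, & \text{if $(F)$ fails.}
\end{cases}$$
In particular, \textsc{Type} is decidable.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:fin}, $(F)$ is equivalent to $\mathrm{type}(\V)\leq\omega$. Assume $(F)$. If $\F(n_M)^2$ is projective, then by Lemma~\ref{lem:product} a finite complete set $u_1,\dots,u_k$ yields the most general unifier $(u_1,\dots,u_k)$. Conversely, if $\V$ is unitary, then the two projections of $\F(n_M)^2$ are instances of one unifier. So $\F(n_M)^2$ is a retract of a projective algebra.

The finitely generated free algebras of $\V$ and the set $\SI$ are computable from $M$. We test $3$-permutability in $\F(4)$. The algebra $B$ of a template of size at most $c_M$ is a quotient of $\F(c_M)$, so we can list these templates and search each for a certificate. Finally, a finite algebra $A$ is projective iff it is a retract of $\F(|A|)$, which is again a finite search.
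\end{proof}

Theorem~\ref{th:main} applies to every variety generated by finitely many finite lattice-based algebras, since these can be replaced by their product. We do not know whether a finite algebra with a majority term can generate a variety of type $\infty$. If it cannot, then the algorithm computes the unification type in all cases.

\end{document}
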